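\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The least prime ideal via the maximum principle]{The least prime ideal in a Chebotarev class via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kadiri, Ng, and Wong showed that the least prime ideal with a given Artin symbol in a Galois extension $L/K$ has norm at most $d_L^{16}$, once the discriminant $d_L$ is large. We give a short proof of this theorem which also lowers the exponent to $4$. The idea is to multiply by the Dedekind zeta function of $L$, which cancels the poles caused by zeros of $L$-functions, and then to apply the maximum principle. No zero-free region or zero repulsion is needed.
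\end{abstract}

\maketitle

\section{Introduction}

Consider a Galois extension of number fields $L/K$ and a conjugacy class $\mathcal{C}$ of $\mathcal{G}=\Gal(L/K)$. Write $n_L=[L:\mathbb{Q}]$ and $d_L=|\mathrm{disc}(L/\mathbb{Q})|$, and let $N$ denote the absolute norm. By the Chebotarev density theorem, the unramified prime ideals $\mathfrak{p}$ of $\mathcal{O}_K$ whose Artin symbol $\sigma_{\mathfrak{p}}$ equals $\mathcal{C}$ have density $|\mathcal{C}|/|\mathcal{G}|$. We are concerned with the size of the first of them.

Under the Generalised Riemann Hypothesis, its norm is $O((\log d_L)^2)$ by work of Lagarias and Odlyzko \cite{LO}. An unconditional bound of the form $d_L^{B}$ goes back to Lagarias, Montgomery, and Odlyzko \cite{LMO}. For large $d_L$, Zaman \cite{Z} obtained $B=40$, and Kadiri, Ng, and Wong \cite[Theorem 1.1]{KNW} obtained $B=16$; larger exponents valid for all $L\ne\mathbb{Q}$ appear in \cite{AK} and \cite{KW}. All of these proofs rest on a zero-free region for the Dedekind zeta function $\zeta_L(s)$ and on the Deuring--Heilbronn phenomenon.

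Arguments which avoid zeros are known in special cases, with constants depending on $n_L$. Ge, Milinovich, and Pollack \cite{GMP} found the exponent $\frac12+\varepsilon$ for completely split primes. Cho, Lemke Oliver, and Zaman \cite{CLZ} reached this exponent, and often much smaller ones, when only the cyclic group generated by the Frobenius element is prescribed, up to conjugacy. As they explain, their method cannot isolate a general class, such as one generator of a cyclic group of order $3$.

We shall prove the following theorem, which contains that of Kadiri, Ng, and Wong.

\begin{theorem}\label{mainthm}
There is an absolute, effectively computable constant $d_0$ with the following property. For every Galois extension of number fields $L/K$ with $d_L\ge d_0$ and every conjugacy class $\mathcal{C}$ of $\Gal(L/K)$, some prime ideal $\mathfrak{p}$ of $\mathcal{O}_K$, of degree one and unramified in $L$, satisfies
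\[
\sigma_{\mathfrak{p}}=\mathcal{C}\quad\text{and}\quad N\mathfrak{p}\le d_L^{4}.
\]
\end{theorem}

From now on $L\neq\mathbb{Q}$, and all implied constants are absolute and effective. As in \cite{LMO}, we begin with Deuring's reduction \cite{De} to a cyclic extension. Fix $g\in\mathcal{C}$, let $E$ be its fixed field, and put
\begin{equation}\label{def-Phi}
\Phi(s)=-\sum_{\chi}\overline{\chi}(g)\frac{L'}{L}(s,\chi)=\sum_{k\ge1}\frac{a(k)}{k^{s}}\qquad(\Re(s)>1),
\end{equation}
where $\chi$ runs over the characters of $\Gal(L/E)=\langle g\rangle$. The coefficients $a(k)$ detect the primes we want. The analytic part of the proof is the next inequality.

\begin{theorem}\label{chebyshev}
Let $\kappa_L$ be the residue of $\zeta_L(s)$ at $s=1$. For every $x\ge1$,
\[
\kappa_L\,x\ll d_L\Big(\sum_{k\le x}|a(k)|+\log d_L\Big).
\]
\end{theorem}

The reason behind it is that every pole of $\Phi(s)$ other than $s=1$ is simple and is a zero of $\zeta_L(s)$. These poles are absent from the product $\zeta_L(s)\Phi(s)$, so we never need to know where they are. The cost is the factor $\kappa_L/d_L$, which a lattice point count bounds below by a negative power of $d_L$. This takes the place of the zero-free region, the power sum method, the zero repulsion, the four cases, and the numerical optimisation in \cite{KNW}.

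\medskip
\noindent{\it Remarks}. (i) The closest earlier arguments are those of \cite{GMP} and \cite{CLZ}, which also set a lower bound for a residue against a convexity bound. They compare two Euler products, whereas we work with $\zeta_L(s)\Phi(s)$, and this is what allows an arbitrary class. Over $\mathbb{Q}$, multiplying $-\zeta'/\zeta$ by $\zeta$ is Chebyshev's identity $1*\Lambda=\log$. Choosing a multiplier which vanishes at all the unwanted points is also familiar from the proofs of Tur\'an's main theorems \cite{Tu}.

\noindent(ii) Recent preprints announce a fixed zero-free half-plane for Dirichlet $L$-functions \cite{OAI} and for Hecke $L$-functions over all number fields \cite{Liu}. Such a half-plane leads to far stronger bounds for the least prime; see \cite{FSW} for the resulting Chebotarev theorem. Those results lie much deeper than anything here, and we make no use of them.

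\section{A Chebyshev-type inequality via the maximum principle}

We first note that Minkowski's bound $\sqrt{d_L}\ge(\pi/4)^{n_L/2}n_L^{n_L}/n_L!$ (see \cite[Chapter V]{La}), Stirling's formula, and the inequality $\pi e^2/4>5$ give
\begin{equation}\label{minkowski}
5^{n_L}\ll d_L,\quad\text{and in particular}\quad n_L\ll\log d_L.
\end{equation}

\subsection{Estimates from the functional equation}

By Artin reciprocity, each $L(s,\chi)$ in \eqref{def-Phi} is the $L$-function of a primitive Hecke character of $E$ of finite order. Let $\mathfrak{f}_\chi$ be its conductor and set $A_\chi=d_EN\mathfrak{f}_\chi\ge1$. We use the following classical facts (see \cite[Chapter VII]{Ne} and \cite[Chapter 5]{IK}).
\begin{itemize}
\item[(a)] We have $\zeta_L(s)=\prod_\chi L(s,\chi)$ and $d_L=\prod_\chi A_\chi$.
\item[(b)] For $\chi\ne1$, the function $L(s,\chi)$ is entire. The only singularity of $L(s,1)=\zeta_E(s)$, and of $\zeta_L(s)$, is a simple pole at $s=1$. All these functions have at most polynomial growth at infinity in vertical strips, and by Cauchy's estimate so do their derivatives.
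\item[(c)] There is a constant $w_\chi$ with $|w_\chi|=1$ such that
\[
A_\chi^{s/2}\gamma_\chi(s)L(s,\chi)=w_\chi A_\chi^{(1-s)/2}\gamma_\chi(1-s)L(1-s,\overline{\chi}),
\]
where $\gamma_\chi(s)$ is a product of $n_E$ factors $\pi^{-s/2}\Gamma(\frac{s+\mu}{2})$, each with $\mu\in\{0,1\}$.
\end{itemize}
The number of characters $\chi$ is $[L:E]=n_L/n_E$.

\begin{lemma}\label{leftline}
On the line $\Re(s)=-\frac12$, we have
\[
|\zeta_L(s)|\le d_L\Big(\frac{|s|}{2}\Big)^{n_L}\quad\text{and}\quad\Phi(s)\ll|s|\log d_L.
\]
\end{lemma}

\begin{proof}
Let $z=\frac{s+\mu}{2}$ with $\mu\in\{0,1\}$. Since $\overline{s}=-1-s$, we have $|z|=|s|/2$ and $\frac{1-s+\mu}{2}=\overline{z}+1$. As $|\Gamma(\overline{z}+1)|=|z|\,|\Gamma(z)|$, it follows from (c) that
\[
|L(s,\chi)|=A_\chi\Big(\frac{|s|}{2\pi}\Big)^{n_E}|L(1-s,\overline{\chi})|.
\]
The Euler product gives $|L(1-s,\overline{\chi})|\le\zeta(\frac32)^{n_E}\le\pi^{n_E}$. Multiplying over $\chi$ and using (a), we get the first bound.

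For the second, the logarithmic derivative of (c) is
\[
-\frac{L'}{L}(s,\chi)=\log A_\chi+\frac{\gamma_\chi'}{\gamma_\chi}(s)+\frac{\gamma_\chi'}{\gamma_\chi}(1-s)+\frac{L'}{L}(1-s,\overline{\chi}).
\]
The last term is $O(n_E)$ by the Euler product. Each argument of $\Gamma$ here has real part in $\{-\frac14,\frac14,\frac34,\frac54\}$, so by Stirling's formula the two middle terms are $O(n_E\log(|s|+2))$. Summing over $\chi$ gives $|\Phi(s)|\le\log d_L+O(n_L\log(|s|+2))$, which suffices in view of \eqref{minkowski} and $|s|\ge\frac12$.
\end{proof}

\subsection{Cancelling the zeros}

We use the maximum principle in the form due to Phragm\'en and Lindel\"of \cite[\S5.61]{Ti}: if $F$ is holomorphic and of at most polynomial growth on a closed half-plane, and $|F|\le M$ on the boundary line, then $|F|\le M$ on the whole half-plane. The constants in the growth hypothesis do not enter the conclusion.

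\begin{proof}[Proof of Theorem \ref{chebyshev}]
By (a),
\[
\zeta_L(s)\Phi(s)=-\sum_\chi\overline{\chi}(g)\,L'(s,\chi)\prod_{\psi\ne\chi}L(s,\psi).
\]
Hence, by (b), the function $(s-1)^2\zeta_L(s)\Phi(s)$ is entire and has at most polynomial growth in vertical strips. Since $\zeta_L(s)$ and $\zeta_E(s)$ both have a simple pole at $s=1$, (a) also shows that $L(1,\chi)\ne0$ for $\chi\ne1$. Thus $\Phi(s)$ has a simple pole at $s=1$ with residue $1$. It follows that
\[
F(s)=\Big(\frac{s-1}{s+2}\Big)^{2}\Big(\frac{2}{s+1}\Big)^{n_L+1}\zeta_L(s)\Big(x^s\Phi(s)-\sum_{k\le x}a(k)\Big(\frac{x}{k}\Big)^{s}\Big)
\]
is holomorphic for $\Re(s)>-1$, and that
\[
F(1)=\frac{\kappa_L\,x}{9}.
\]

For $\Re(s)\ge2$, the last factor of $F(s)$ equals $\sum_{k>x}a(k)(x/k)^s$, whose modulus is at most $\sum_{k>x}|a(k)|(x/k)^2<\infty$. The other factors are also bounded there. Therefore $F$ has at most polynomial growth on the half-plane $\Re(s)\ge-\frac12$.

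On the line $\Re(s)=-\frac12$, we have $|s-1|=|s+2|$ and $|s+1|=|s|\ge\frac12$. Moreover, $|x^s|\le1$, and $|(x/k)^s|\le1$ for $k\le x$. So on this line Lemma \ref{leftline} gives
\[
|F(s)|\le\frac{2d_L}{|s|}\Big(|\Phi(s)|+\sum_{k\le x}|a(k)|\Big)\ll d_L\Big(\log d_L+\sum_{k\le x}|a(k)|\Big).
\]
By the maximum principle, $F(1)$ obeys the same bound.
\end{proof}

\subsection{A lower bound for the residue}

A crude estimate for $\kappa_L$ will be enough. Bounds of this kind are classical, going back to Remak's lower bounds for the regulator by the geometry of numbers \cite{Re}. We give a direct proof from the theorem of Dedekind that $\mathcal{O}_L$ has $(\kappa_L+o(1))y$ non-zero ideals of norm at most $y$, as $y\to\infty$ with $L$ fixed (see \cite[Chapters VI and VIII]{La}).

\begin{lemma}\label{residue}
We have $\kappa_L\ge2^{-n_L}d_L^{-1/2}$.
\end{lemma}

\begin{proof}
Let $L$ have $r_1$ real and $2r_2$ complex embeddings. For $T>0$, let $\mathcal{B}_T$ be the set of $\alpha\in\mathcal{O}_L$ such that $|\tau(\alpha)-3T|<T$ for every embedding $\tau\colon L\to\mathbb{C}$. In $\mathbb{R}^{r_1}\times\mathbb{C}^{r_2}$, these conditions define the dilate by $T$ of a fixed bounded convex set of volume $2^{r_1}\pi^{r_2}$, and $\mathcal{O}_L$ is a lattice of covolume $2^{-r_2}\sqrt{d_L}$. So, as $T\to\infty$ with $L$ fixed,
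\[
|\mathcal{B}_T|\sim\frac{2^{r_1}(2\pi)^{r_2}T^{n_L}}{\sqrt{d_L}}\ge\frac{(2T)^{n_L}}{\sqrt{d_L}}.
\]
Each element of $\mathcal{B}_T$ generates a non-zero ideal of norm at most $(4T)^{n_L}$, and these ideals are distinct. Indeed, if $\alpha,\beta\in\mathcal{B}_T$ generate the same ideal, then $(\alpha-\beta)/\beta$ is an algebraic integer. Its norm has modulus less than $1$, because $|\tau(\alpha-\beta)|<2T<|\tau(\beta)|$ for every $\tau$, and so $\alpha=\beta$. Hence $|\mathcal{B}_T|\le(\kappa_L+o(1))(4T)^{n_L}$, and the lemma follows on letting $T\to\infty$.
\end{proof}

\section{The least prime ideal}

It remains to relate the coefficients $a(k)$ to the prime ideals of $\mathcal{O}_K$. Below, $p$ denotes a rational prime and $\Lambda$ is the von Mangoldt function.

\begin{lemma}\label{coefficients}
The coefficients in \eqref{def-Phi} have the following properties.
\begin{itemize}
\item[(i)] $|a(k)|\le n_L\Lambda(k)$ for all $k\ge1$.
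\item[(ii)] If $p\nmid d_L$ and $a(p)\ne0$, then there is a prime ideal $\mathfrak{p}$ of $\mathcal{O}_K$, unramified in $L$, with $N\mathfrak{p}=p$ and $\sigma_{\mathfrak{p}}=\mathcal{C}$.
\end{itemize}
\end{lemma}

\begin{proof}
The Euler products give
\[
a(k)=\sum_{\substack{\mathfrak{q},\ j\ge1\\(N\mathfrak{q})^j=k}}(\log N\mathfrak{q})\sum_\chi\overline{\chi}(g)\chi(\mathfrak{q})^j,
\]
where $\mathfrak{q}$ runs over the prime ideals of $\mathcal{O}_E$. Here $|\chi(\mathfrak{q})|\le1$ always, and $\chi(\mathfrak{q})=\chi(\Frob_{\mathfrak{q}})$ when $\mathfrak{q}$ is unramified in $L$.

(i) The sum is empty unless $k$ is a power of a prime $p$. In that case each $\mathfrak{q}\mid p$ occurs at most once, the inner sum has modulus at most $[L:E]$, and $\sum_{\mathfrak{q}\mid p}\log N\mathfrak{q}\le n_E\log p$.

(ii) The prime $p$ is unramified in $L$. By the orthogonality of characters, there is a $\mathfrak{q}$ with $N\mathfrak{q}=p$ and $\Frob_{\mathfrak{q}}=g$. Then $\mathfrak{p}=\mathfrak{q}\cap\mathcal{O}_K$ also has norm $p$, since its residue field embeds in that of $\mathfrak{q}$. If $\mathfrak{P}$ is a prime of $L$ above $\mathfrak{q}$, then $g(\alpha)\equiv\alpha^{p}\pmod{\mathfrak{P}}$ for all $\alpha\in\mathcal{O}_L$. Thus $g$ is the Frobenius element of $\mathfrak{P}$ over $\mathfrak{p}$, and $\sigma_{\mathfrak{p}}=\mathcal{C}$.
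\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Put $x=d_L^4$ and suppose that there is no prime ideal of the required kind. By Lemma \ref{coefficients}, only the primes dividing $d_L$ and the higher prime powers contribute to $\sum_{k\le x}|a(k)|$. By Chebyshev's upper bound for the number of primes up to $\sqrt{x}$,
\[
\sum_{k\le x}|a(k)|\le n_L\Big(\sum_{p\mid d_L}\log p+\sum_{p\le\sqrt{x}}\log x\Big)\ll n_L(\log d_L+\sqrt{x})\ll n_Ld_L^{2}.
\]
Lemma \ref{residue} and Theorem \ref{chebyshev} now give
\[
2^{-n_L}d_L^{7/2}\le\kappa_L\,x\ll n_Ld_L^{3}.
\]
Together with \eqref{minkowski}, this shows that
\[
5^{n_L}\ll d_L\ll n_L^2\,4^{n_L}.
\]
Comparing the outer terms, we see that $n_L$ is at most an absolute, effective constant. The second inequality then shows the same for $d_L$, and any larger $d_0$ has the stated property.
\end{proof}

\end{document}
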